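\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\pre}{\preccurlyeq}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}

\title{Conjugacy in Garside Groups: \\ A Short Proof of the Structure Theorem \\ for the Ultra Summit Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Birman, Gebhardt and Gonz\'alez-Meneses proved that any two elements of an ultra summit set $USS(X)$ in a Garside group are joined by partial cyclings followed by partial twisted decyclings, and also in the opposite order. Moreover, the steps can be taken to be arrows of the graph $\Gamma_X$, and their product can be any prescribed positive conjugating element $\alpha$.

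We give a short proof of this theorem (Theorem~\ref{T:main}) from the lattice structure of the group. Cycling and twisted decycling lift to two commuting maps on conjugating elements, both of which preserve gcd's. Iterating them gives a chain that starts at $1$ and passes beyond $\alpha$, and the gcd's of $\alpha$ with the terms of this chain form the required path. The convexity theorem for $USS(X)$ is not assumed: the same maps prove it in a few lines, without transport. The proof also shows that $\sup(\alpha)$ operations of each kind are enough.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{S:introduction}

Garside's solution of the conjugacy problem in braid groups~\cite{garside} attaches to each conjugacy class a finite subset, and then explores that subset by elementary conjugations. The method applies to all Garside groups~\cite{D-P}, and the subset has been reduced several times, notably to the super summit set $SSS(X)$ of ElRifai and Morton~\cite{el-m} and to the ultra summit set $USS(X)$ of Gebhardt~\cite{gebhardt}. The latter is the vertex set of a directed graph $\Gamma_X$, whose arrows are the minimal conjugations.

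In~\cite{BGGM-II}, Birman, Gebhardt and Gonz\'alez-Meneses showed that two kinds of conjugation account for all of $\Gamma_X$: partial cyclings (`black' arrows) and partial twisted decyclings (`grey' arrows). The strongest form of their result, Theorems 2.23 and 2.24 of~\cite{BGGM-II}, says that every positive element conjugating one vertex to another is the product of a black path and a grey path, in whichever order one wishes. This underlies their conjugacy algorithm, and it is still in use in the study of rigid elements~\cite{CGGW}. The purpose of this paper is to give a simpler proof of it.

The proof in~\cite{BGGM-II} has two layers. The first is Gebhardt's convexity theorem, which says that the elements conjugating into $USS(X)$ are closed under gcd. It is proved in~\cite{gebhardt} by transporting conjugating elements around cycling orbits and showing that the transport is periodic. Zheng~\cite[\S4]{zheng} gave a more economical proof, which also goes through this periodicity. The second layer is a study of left normal forms. It classifies the arrows, gives criteria for a path to have a single color, and then removes arrows from the conjugating element until one of the criteria applies. Here the first layer is replaced by the remark that the elements conjugating into $USS(X)$ form the \emph{image} of a set closed under gcd by a map preserving gcd's. The second is replaced by one explicit chain.

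Several of our ingredients are known. Up to a power of $\Delta$, the formula for the map $C$ below is in~\cite[Lemma 4.1]{zheng}, as is the observation that such a formula makes compatibility with gcd's evident. That compatibility goes back to~\cite{gebhardt}, and the convexity of $SSS(X)$ to~\cite{F-GM}. Our identity $CD=DC$ is a form, for conjugating elements, of the relation between cycling, decycling and cyclic sliding in~\cite[\S3.1]{G-GM}. For rigid elements, the black part of a path is expressed as a gcd in~\cite[\S3.2]{BGGM-II}, as a property of a path that is already given. As far as we know, the proofs of Proposition~\ref{P:convexity} and Theorem~\ref{T:main} are new, and so is the bound in part (i) of the theorem.

The paper is arranged as follows. In \S\ref{SS:basic} we list the definitions and the elementary facts that we take for granted. In \S\ref{SS:maps} we introduce the two maps, in \S\ref{SS:convexity} we prove convexity, and in \S\ref{SS:paths} we prove the theorem. In \S\ref{S:applications} we deduce the description of the minimal simple elements and the conjugacy criterion of~\cite{BGGM-II}. No result of~\cite{BGGM-II}, \cite{gebhardt} or~\cite{zheng} is used in the proofs.

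\subsection{Definitions and basic facts}
\label{SS:basic}

We follow the terminology of~\cite{BGGM-II}, and write $W^g=g^{-1}Wg$.

\begin{definition}
A \emph{Garside group} (of finite type) is a group $G$ with the following structure.
\begin{enumerate}
\item[(A)] A lattice order $\pre$, invariant under left multiplication. The gcd is written $\wedge$, and $P=\{g \mid 1\pre g\}$ is the monoid of \emph{positive} elements. If $1\pre s\pre t$, we call $s$ a \emph{prefix} of $t$.
\item[(B)] An element $\Delta\in P$ with $\Delta^{-1}P\Delta=P$, whose prefixes, the \emph{simple} elements, are finite in number and generate $G$.
\item[(C)] For each $\alpha\in P$, a bound on the length of the chains $1\prec g_1\prec\cdots\prec g_k=\alpha$.
\end{enumerate}
\end{definition}

By (A) and (B), left multiplication by any element and right multiplication by any power of $\Delta$ are automorphisms of the order. Thus
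\begin{equation}
\label{E:distribute}
 w(a\wedge b)\Delta^k = wa\Delta^k\wedge wb\Delta^k \qquad (w,a,b\in G,\ k\in\mathbb Z).
\end{equation}

We also use the following standard facts (see~\cite{el-m} or~\cite[\S1]{BGGM-I}). Some positive power of $\Delta$ is central. Each $W\in G$ has a largest integer $\inf(W)$ and a smallest integer $\sup(W)$ such that $\Delta^{\inf(W)}\pre W\pre\Delta^{\sup(W)}$, and $\inf(W^{-1})=-\sup(W)$. Only finitely many elements have a given infimum and supremum. The \emph{canonical length} of $W$ is $\ell(W)=\sup(W)-\inf(W)$.

\begin{definition}
The \emph{initial factor} of $W$ is $\iota(W)=W\Delta^{-\inf(W)}\wedge\Delta$. The \emph{cycling} of $W$ is $\mathbf c(W)=W^{\iota(W)}$, and its \emph{twisted decycling} is $W^{\iota(W^{-1})}$. Conjugating $W$ by a prefix of $\iota(W)$ is called a \emph{partial cycling}. Conjugating it by a prefix of $\iota(W^{-1})$ is called a \emph{partial twisted decycling}.
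\end{definition}

\begin{definition}
The \emph{super summit set} $SSS(X)$ is the finite set of those conjugates of $X$ that have both the largest infimum and the smallest supremum in the conjugacy class. The \emph{ultra summit set} $USS(X)$ consists of the $W\in SSS(X)$ with $\mathbf c^m(W)=W$ for some $m>0$.
\end{definition}

\begin{definition}
Let $W\in USS(X)$. A simple element $s\neq1$ is a \emph{minimal simple element} for $W$ if $W^s\in USS(X)$ and there is no $t$ with $1\prec t\prec s$ and $W^t\in USS(X)$. The graph $\Gamma_X$ has vertex set $USS(X)$, and an arrow labeled $s$ from $W$ to $W^s$ for each such pair $W,s$. The arrow is \emph{black} if $s\pre\iota(W)$ and \emph{grey} if $s\pre\iota(W^{-1})$; it may be both. A path is \emph{oriented} if it follows the direction of its arrows, and it is black [grey] if all its arrows are.
\end{definition}

\section{The structure of the ultra summit set}
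\label{S:structure}

We will work with conjugating elements rather than with conjugates. Fix $Y\in USS(X)$, let $p=\inf(Y)$ and $q=\sup(Y)$, and put
$$
 \cS=\{g\in G \mid Y^g\in SSS(X)\}, \qquad \cU=\{g\in G\mid Y^g\in USS(X)\}.
$$
Notice that $1\in\cU\subseteq\cS$.

\subsection{Two commuting maps}
\label{SS:maps}

Define $C,D\colon G\to G$ by
$$
 C(g)=Yg\Delta^{-p}\wedge g\Delta, \qquad\qquad D(g)=Y^{-1}g\Delta^{q}\wedge g\Delta .
$$
By (\ref{E:distribute}), both maps preserve gcd's, and hence the order. Also $C(zg)=zC(g)$ whenever $z$ commutes with $Y$. Expanding either composite by (\ref{E:distribute}) gives the gcd of the same four terms $g\Delta^{q-p}$, $Yg\Delta^{1-p}$, $Y^{-1}g\Delta^{q+1}$ and $g\Delta^2$. That is,
\begin{equation}
\label{E:commute}
 CD(g)=DC(g)=g\Delta^{\ell(Y)}\wedge C(g)\Delta\wedge D(g)\Delta .
\end{equation}

The next lemma shows that on $\cS$ these maps perform cycling and twisted decycling.

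\begin{lemma}
\label{L:maps}
An element $g$ lies in $\cS$ if and only if $g\pre C(g)$ and $g\pre D(g)$. In that case
\begin{equation}
\label{E:lift}
 C(g)=g\,\iota(Y^g), \qquad\qquad D(g)=g\,\iota\big((Y^g)^{-1}\big).
\end{equation}
The set $\cS$ is closed under $\wedge$, $C$ and $D$.
\end{lemma}

\begin{proof}
Since $p$ is maximal and $q$ is minimal, $g\in\cS$ means $\Delta^p\pre Y^g\pre\Delta^q$. These inequalities can be rewritten as $g\pre Yg\Delta^{-p}$ and $g\pre Y^{-1}g\Delta^q$. As $g\pre g\Delta$ always holds, they say that $g\pre C(g)$ and $g\pre D(g)$. For such $g$ we have $\inf(Y^g)=p$ and $\inf((Y^g)^{-1})=-q$, so (\ref{E:lift}) is the definition of $\iota$ multiplied on the left by $g$.

Now let $a,b\in\cS$ and $E,F\in\{C,D\}$. Then $a\wedge b\pre E(a)\wedge E(b)=E(a\wedge b)$ and $F(a)\pre FE(a)=EF(a)$. Hence $a\wedge b$ and $F(a)$ lie in $\cS$.
\end{proof}

\subsection{Convexity of $USS(X)$}
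\label{SS:convexity}

The closure properties of $\cS$ now pass directly to $\cU$. Closure under $\wedge$ is the convexity theorem of~\cite{gebhardt}.

\begin{proposition}
\label{P:convexity}
One has $\cU=C^N(\cS)$ for some $N>0$. Consequently, $\cU$ is closed under $\wedge$, $C$ and $D$.
\end{proposition}

\begin{proof}
By Lemma~\ref{L:maps}, $\mathbf c(Y^g)=Y^{C(g)}\in SSS(X)$ for every $g\in\cS$. So $\mathbf c$ maps the finite set $SSS(X)$ to itself, and $USS(X)$ is its set of periodic points. Let $N=|SSS(X)|!$. Then $\mathbf c^N$ sends $SSS(X)$ into $USS(X)$ and fixes each element of $USS(X)$.

The first property gives $C^N(\cS)\subseteq\cU$. If $g\in\cU$, the second gives $C^N(g)=zg$ for some $z$ commuting with $Y$. Then $z^{-1}g\in\cS$ and $g=C^N(z^{-1}g)$. Hence $\cU=C^N(\cS)$. The last claim follows from Lemma~\ref{L:maps}, because $C^N$ preserves gcd's and commutes with $C$ and $D$.
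\end{proof}

\subsection{Black and grey paths}
\label{SS:paths}

We come to the main result. Part (ii), in its two versions, is Theorems 2.23 and 2.24 of~\cite{BGGM-II}.

\begin{theorem}
\label{T:main}
Let $Y,Z\in USS(X)$ with $\ell(Y)>0$. There exists $\alpha\in P$ such that $Y^\alpha=Z$. For every such $\alpha$, with $n=\sup(\alpha)$, the following hold.
\begin{enumerate}
\item[{\rm (i)}] One can go from $Y$ to $Z$, staying in $USS(X)$, by $n$ partial cyclings followed by $n$ partial twisted decyclings (some possibly trivial), whose conjugating elements have product $\alpha$.
\item[{\rm (ii)}] There is an oriented path in $\Gamma_X$ from $Y$ to $Z$, made of a black path followed by a grey path (each possibly empty), whose labels have product $\alpha$.
\end{enumerate}
Both statements also hold with the two operations, and the two colors, in the opposite order.
\end{theorem}

\begin{proof}
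Any conjugating element becomes positive when multiplied by a large central power of $\Delta$, so $\alpha$ exists. Notice that $\alpha\in\cU$. Let $F_1,\ldots,F_{2n}$ be $n$ copies of $C$ followed by $n$ copies of $D$; for the opposite order, put the copies of $D$ first. Define
$$
 x_0=1,\qquad x_i=F_i(x_{i-1}),\qquad y_i=\alpha\wedge x_i .
$$
All these elements lie in $\cU$ by Proposition~\ref{P:convexity}, and $x_{i-1}\pre x_i$ by Lemma~\ref{L:maps}.

Since $\ell(Y)\geq1$, formula (\ref{E:commute}) and Lemma~\ref{L:maps} give $g\Delta\pre CD(g)$ for every $g\in\cS$. Therefore $\alpha\pre\Delta^n\pre(CD)^n(1)=x_{2n}$, and so
\begin{equation}
\label{E:chain}
 1=y_0\pre y_1\pre\cdots\pre y_{2n}=\alpha .
\end{equation}
Moreover, as $\alpha\pre F_i(\alpha)$,
\begin{equation}
\label{E:step}
 y_i=\alpha\wedge F_i(x_{i-1})\;\pre\; F_i(\alpha)\wedge F_i(x_{i-1})=F_i(y_{i-1}).
\end{equation}
By (\ref{E:lift}), this says that conjugating $Y^{y_{i-1}}$ by $y_{i-1}^{-1}y_i$ is a partial cycling if $F_i=C$, and a partial twisted decycling if $F_i=D$. This proves (i).

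For (ii), delete the repetitions in (\ref{E:chain}), and insert elements of $\cU$ between its terms for as long as possible. This stops, by axiom (C). Let $u\prec v$ be consecutive terms of the resulting chain, with $y_{i-1}\pre u\prec v\pre y_i$. By (\ref{E:step}), $v\pre F_i(y_{i-1})\pre F_i(u)$. So $s=u^{-1}v$ is a prefix of $\iota(Y^u)$ if $F_i=C$, and of $\iota((Y^u)^{-1})$ if $F_i=D$. In particular $s$ is simple. It is a minimal simple element for $Y^u$, because no element of $\cU$ lies strictly between $u$ and $v$. Thus $s$ is an arrow from $Y^u$ to $Y^v$, black if $F_i=C$ and grey if $F_i=D$. These arrows form the required path.
\end{proof}

Notice that the proof locates the change of color. If the black path comes first, the product of its labels is
$$
 y_n=\alpha\wedge\big(\iota(Y)\,\iota(\mathbf c(Y))\cdots\iota(\mathbf c^{n-1}(Y))\big).
$$

\begin{example}
In the braid group $B_4$, let $Y=\sigma_1\sigma_3\cdot\sigma_1$, which lies in its ultra summit set~\cite[Example 2.13]{BGGM-II}. Take $\alpha=\Delta$, so that $Z=\sigma_1\sigma_3\cdot\sigma_3$ and $n=1$. Here $C(1)=\sigma_1\sigma_3$ and $D(1)=\sigma_1^{-1}\Delta$. The two orders give
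$$
 \Delta=(\sigma_1\sigma_3)(\sigma_2\sigma_1\sigma_3\sigma_2)=(\sigma_3\sigma_2\sigma_1\sigma_3\sigma_2)(\sigma_3).
$$
The first factorization is a cycling followed by a partial twisted decycling. The second is a twisted decycling followed by a partial cycling.
\end{example}

\section{Applications}
\label{S:applications}

\subsection{The minimal simple elements}

In~\cite{BGGM-II} the description of the arrows of $\Gamma_X$ (Theorem 2.5 and Corollary 2.7 there) is a step towards the main theorem. For us it is a consequence. The \emph{final factor} of $Y$ is $\varphi(Y)=(Y\wedge\Delta^{q-1})^{-1}Y$, so that $\varphi(Y)^{-1}\Delta=\iota(Y^{-1})$ by (\ref{E:distribute}). A product $ab$ of two simple elements is \emph{left weighted} if $ab\wedge\Delta=a$.

\begin{corollary}
Let $s$ be a minimal simple element for $Y\in USS(X)$. Then $\varphi(Y)s$ is either simple or left weighted, and not both. If $\ell(Y)>0$, then $s$ is a prefix of $\iota(Y)$ or of $\iota(Y^{-1})$.
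\end{corollary}

\begin{proof}
The element $t=s\wedge\iota(Y^{-1})=s\wedge D(1)$ lies in $\cU$, so $t=s$ or $t=1$ by minimality. Since $\varphi(Y)s\wedge\Delta=\varphi(Y)t$, these are the two alternatives. For the last claim, apply Theorem~\ref{T:main}(ii) with $\alpha=s$. By minimality, the path obtained is the single arrow $s$, which is therefore black or grey.
\end{proof}

\subsection{Intersection of black and grey components}

For a vertex $W$, let $\mathcal B_W$ [$\mathcal G_W$] be its connected component in the subgraph formed by all the vertices and the black [grey] arrows. The following contains Corollaries 2.9, 2.25 and 2.26 of~\cite{BGGM-II}. The last of these is the criterion used by the conjugacy algorithm in that paper.

\begin{corollary}
Let $Y\in USS(Y)$ and $Z\in USS(Z)$. The following are equivalent.
\begin{enumerate}
\item $Y$ and $Z$ are conjugate.
\item A sequence of partial cyclings and partial twisted decyclings leads from $Y$ to $Z$ inside $USS(Y)$.
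\item $\mathcal B_Y\cap\mathcal G_Z\neq\emptyset$.
\end{enumerate}
\end{corollary}

\begin{proof}
Each of 2 and 3 clearly implies 1. Assume 1. If $\ell(Y)=0$, then $USS(Y)=\{Y\}$, so $Z=Y$ and both 2 and 3 hold. Otherwise, 2 follows from Theorem~\ref{T:main}(i). The vertex at which the black part of the path in Theorem~\ref{T:main}(ii) ends lies in $\mathcal B_Y\cap\mathcal G_Z$, which gives 3.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGGM-I} J. Birman, V. Gebhardt and J. Gonz\'alez-Meneses, {\it Conjugacy in Garside groups I: cyclings, powers and rigidity}, Groups Geom. Dyn. {\bf 1} (2007), 221--279.

\bibitem{BGGM-II} J. Birman, V. Gebhardt and J. Gonz\'alez-Meneses, {\it Conjugacy in Garside groups II: structure of the ultra summit set}, Groups Geom. Dyn. {\bf 2} (2008), 13--61. Statement numbers refer to the June 2006 version, arXiv:math/0606652.

\bibitem{CGGW} M. Calvez, O. Garnier, J. Gonz\'alez-Meneses and B. Wiest, {\it Conjugacy invariants and rigidity in Garside groups: a uniformity phenomenon}, arXiv:2509.01361.

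\bibitem{D-P} P. Dehornoy and L. Paris, {\it Gaussian groups and Garside groups, two generalisations of Artin groups}, Proc. London Math. Soc. {\bf 79} (1999), 569--604.

\bibitem{el-m} E. ElRifai and H. Morton, {\it Algorithms for positive braids}, Quart. J. Math. Oxford {\bf 45} (1994), 479--497.

\bibitem{F-GM} N. Franco and J. Gonz\'alez-Meneses, {\it Conjugacy problem for braid groups and Garside groups}, J. Algebra {\bf 266} (2003), 112--132.

\bibitem{garside} F. Garside, {\it The braid group and other groups}, Quart. J. Math. Oxford {\bf 20} (1969), 235--254.

\bibitem{gebhardt} V. Gebhardt, {\it A new approach to the conjugacy problem in Garside groups}, J. Algebra {\bf 292} (2005), 282--302.

\bibitem{G-GM} V. Gebhardt and J. Gonz\'alez-Meneses, {\it The cyclic sliding operation in Garside groups}, Math. Z. {\bf 265} (2010), 85--114; arXiv:0808.1430.

\bibitem{zheng} H. Zheng, {\it General cycling operations in Garside groups}, arXiv:math/0605741.

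\end{thebibliography}
\end{document}
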